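# The effective laws of high-contrast and non symmetric conductivities in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, in dimension three and with no restriction on the contrast, all the ways in which the effective conductivity of a composite can depend on a parameter, such as a magnetic field or the conductivities of the phases. The attainable functions are exactly the limits of Schur complements of matrix pencils built from the phases. Equivalently, the div-curl lemma is the only constraint, and attainability at finitely many values of the parameter is a semidefinite feasibility problem. For two-phase composites in a magnetic field of fixed direction, we obtain an integral formula for all the high-contrast limit laws, whatever the geometry. The proof embeds in $\mathbb R^3$ a medium of arbitrary dimension, whose extra directions act as ideal transformers.

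## 1 Introduction

Because of the Hall effect, a conductor placed in a magnetic field $h\in\mathbb R^3$ has a non symmetric conductivity. The model used in [8, 10] is
$$\sigma(h)=\alpha I_3+\beta\,\mathscr E(h),\qquad \mathscr E(h)\xi:=h\times\xi,\qquad \alpha>0,\ \beta\in\mathbb R. \tag{1.1}$$
The effective conductivity $\sigma_*(h)$ of a mixture of such materials is in general neither isotropic nor affine in $h$, and one would like to know which functions $h\mapsto\sigma_*(h)$ can occur. The same question arises whenever the phases depend on a parameter $z$ and the geometry does not. We call $z\mapsto\sigma_*(z)$ the *effective law* of the composite.

We begin with what is known for a fixed value of the parameter. Uniformly elliptic conductivities are compact for the H-convergence of Murat and Tartar [21]. At high contrast and in dimension three, non local terms may appear [12, 4]. Camar-Eddine and Seppecher [11] proved that the closure of the diffusion energies is then the set of Dirichlet forms, and Milton and Seppecher [20] determined the responses of networks at a fixed frequency. These theorems do not describe how the responses of one geometry at different values of the parameter are related.

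Necessary conditions on effective laws come from the analytic method of Bergman [1], Milton [18], and Golden and Papanicolaou [13]. They use only the orthogonality of electric fields and currents. Hence they also hold in Milton's abstract theory of composites [18], where fields and currents range over arbitrary orthogonal subspaces. For isotropic phases, the finite-dimensional abstract laws are the rational functions studied by Bessmertnyĭ [2, 14]. The converse problem is to find a microstructure having a given law. Milton [16] solved it for two isotropic phases in the plane; see [19] and the recent [3] for related problems. We know of no solution in dimension three for three or more phases, or for non symmetric ones.

For the Hall effect in the plane, the two-phase law reduces to the zero-field one [17], and the Hall coefficient keeps its sign [5]. In dimension three, Briane and Milton built composites with a reversed Hall coefficient [6] and with an antisymmetric Hall matrix [7] (see also [15]), and Briane and Pater [9] studied the second-order term in $h$. The whole high-contrast law was computed by Briane and Pater [8] for circular fibres, then by Camar-Eddine and Pater [10] for two-phase columnar structures with general cross sections.

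The aim of this paper is to determine all the effective laws in dimension three when the contrast is unrestricted. We prove that every abstract law is a limit of laws of actual composites (Theorem 2.1). For the model (1.1), the closure of the set of effective laws is therefore the closure of the set of rational functions
$$A+\mathscr E(Rh)+B(h)^{\rm T}\big(I_N+T(h)\big)^{-1}B(h). \tag{1.2}$$
Here $A$ is any symmetric positive definite matrix, $R$ is any matrix, $N$ is any integer, and $B(h)\in\mathbb R^{N\times3}$ and $T(h)=-T(h)^{\rm T}$ are any linear functions of $h$. For two phases as in [10] and a field of fixed direction, the limit laws are parametrized by an arbitrary positive matrix measure on $[-1,1]$, subject only to a reality condition (Theorem 3.1).

The difficulty is that a Schur complement couples its internal variables with arbitrary real coefficients. In a circuit this requires ideal transformers, which the maximum principle forbids for direct currents. We regard instead the $N$ internal variables as the components of a uniform electric field along $N$ extra space directions. A thick slab in $\mathbb R^{3+N}$ with insulated faces eliminates these components exactly as the Schur complement does. We replace the slab by a network of cubes of the given materials, and wire this network inside the period cell of $\mathbb R^3$. The use of thin conductors to connect distant points goes back to [12, 11].

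The contrast needed grows with the accuracy. We do not solve the corresponding problem at a fixed contrast, and we consider only local limits.

The paper is organized as follows. Section 2 contains the main theorem, for periodic composites. Section 3 treats two phases, and Section 4 non periodic mixtures. Section 5 gives two examples: the optimal reversal of the Hall effect, and mixtures of isotropic phases.

### 1.1 General notations and definitions

- $Y:=(0,1)^3$, and $\langle\cdot\rangle$ is the average over $Y$.
- $J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $a\otimes b:=ab^{\rm T}$. Matrices carry the Euclidean norm.
- The parameter set $Z$ is a locally compact subset of a Euclidean space.
- A *law* is a continuous map $Z\to\mathbb R^{3\times3}$. It is *coercive* if its symmetric part is positive definite at every point. Laws converge locally uniformly, unless otherwise stated.
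- The letter $c$ denotes a positive constant which may change from line to line.

We use the following properties of H-convergence for uniformly bounded and coercive matrices [21]. It is local, and it is implied by convergence in $L^1$. Periodic and laminated oscillations H-converge to their effective matrices. If $\sigma_n$ H-converges to $\sigma$, $u_n\rightharpoonup u$ in $H^1$ and $\operatorname{div}(\sigma_n\nabla u_n)=0$, then $\sigma_n\nabla u_n\rightharpoonup\sigma\nabla u$ in $L^2$. In particular, the effective matrix of a periodic medium is continuous under H-convergence in the period cell.

**Definition 1.1.** A *composite* is a $Y$-periodic conductivity $\sigma(x,z)$ which coincides with a coercive law, called a phase, on each set of a finite measurable partition of $Y$. The partition does not depend on $z$. For $\lambda\in\mathbb R^3$, let $u^\lambda$ solve $\operatorname{div}(\sigma\nabla u^\lambda)=0$ with $u^\lambda-\lambda\cdot x$ periodic, and write $\nabla u^\lambda=E(x,z)\lambda$. The *effective law* is $\sigma_*(z):=\langle\sigma(z)E(z)\rangle$.

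An integration by parts gives the periodic form of the div-curl lemma:
$$\sigma_*(z)=\big\langle E(z')^{\rm T}\sigma(z)E(z)\big\rangle\qquad\text{for all }z,z'\in Z. \tag{1.3}$$

**Definition 1.2.** Let $S_1,\dots,S_m$ be coercive laws. A *pencil* of these laws is a finite sum
$$A(z)=\sum_{k}V_k^{\rm T}S_{i_k}(z)V_k=\begin{pmatrix}A_{00}&A_{01}\\A_{10}&A_{11}\end{pmatrix},\qquad V_k\in\mathbb R^{3\times(3+N)},\quad N\ge0, \tag{1.4}$$
whose $N\times N$ block $A_{11}$ is coercive. This means that no nonzero vector $(0,\eta)$ is annihilated by all the $V_k$. The associated *Schur law* is $F:=A_{00}-A_{01}A_{11}^{-1}A_{10}$.

Thus, for each $\lambda\in\mathbb R^3$, there is a unique $\xi=(\lambda,\eta)$ such that
$$A(z)\,\xi=\big(F(z)\lambda,\,0\big). \tag{1.5}$$

## 2 The periodic case

**Theorem 2.1.** *Let $S_1,\dots,S_m$ be coercive laws, symmetric or not, and let $F$ be a law. The following assertions are equivalent.*

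1. *$F$ is a limit of effective laws of composites whose phases are positive multiples of $S_1,\dots,S_m$.*
2. *$F$ is a limit of effective laws of composites whose phases are $S_1,\dots,S_m$ and two multiples $\delta_nS_1$, $\kappa_nS_1$.*
3. *$F$ is a limit of Schur laws of $S_1,\dots,S_m$.*
4. *For any $z_1,\dots,z_p\in Z$, there are finitely many indices $i_k$ and matrices $X_{k,j}\in\mathbb R^{3\times3}$ such that*
$$F(z_j)=\sum_kX_{k,l}^{\rm T}\,S_{i_k}(z_j)\,X_{k,j}\qquad\text{for all } j,l\in\{1,\dots,p\}. \tag{2.1}$$

We denote the set of these laws by $\mathscr B(S_1,\dots,S_m)$.

**Corollary 2.1.** *The effective laws of the composites with phases of the form (1.1), and the functions (1.2), have the same closure.*

**Remark 2.1.** Identity (2.1) is (1.3), with all the differential information on $E$ discarded. Its right-hand side is linear in the $m$ Gram matrices
$$\Gamma_i:=\sum_{k\,:\,i_k=i}X_k\otimes X_k,\qquad X_k:=(X_{k,1},\dots,X_{k,p})\in\mathbb R^{9p},$$
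which are arbitrary positive semidefinite matrices. So attainability at $p$ values of the parameter is a semidefinite feasibility problem.

**Remark 2.2.** The equivalence of (3) and (4) is algebraic. It adapts the kernel characterization of the Bessmertnyĭ class in [14]. The new implication is (3)$\Rightarrow$(2), and it is false in the plane. Indeed $V=\operatorname{diag}(1,-1)$ changes $I_2+hJ$ into $I_2-hJ$, whereas a planar composite cannot reverse the Hall coefficient [5].

**Remark 2.3.** If a coercive law $F$ satisfies (2.1), then $F^{-1}$ satisfies (2.1) for the laws $S_i^{-1}$, with the matrices $S_{i_k}(z_j)X_{k,j}F(z_j)^{-1}$. For coercive limits, the theorem and its corollary therefore hold with resistivities in place of conductivities. This covers the Drude model, in which the resistivity has the form (1.1).

The proof rests on three lemmas and on the construction of Proposition 2.1. For fixed $z_1,\dots,z_p$, let $\mathscr C$ be the set of arrays, indexed by $(j,l)$, which are given by the right-hand side of (2.1). The sum of the traces of the diagonal entries of such an array is at least $c\sum_i\operatorname{tr}\Gamma_i$. Hence $\mathscr C$ is a closed convex cone.

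**Lemma 2.1.**

*(a) The effective laws in (1) and the Schur laws satisfy (4), and (4) is stable under pointwise limits.*

*(b) If $F$ satisfies (4) and $z,z'$ lie in a compact set, then*
$$|F(z)-F(z')|\le c\,|F(z')|\,\max_i|S_i(z)-S_i(z')|,$$
*where $c$ depends only on the bounds and coercivity constants of the $S_i$ on this set.*

*(c) If $F$ satisfies (4), it agrees on any finite subset of $Z$ with a Schur law.*

**Proof.** (a) For a composite, the array $E(z_l)^{\rm T}\sigma(z_j)E(z_j)$ lies in $\mathscr C$ for almost every $x$. So does its average, and we use (1.3). For a Schur law, write $\xi=\Xi(z)\lambda$ in (1.5) and take $X_{k,j}=V_k\Xi(z_j)$. Stability holds because $\mathscr C$ is closed.

(b) Stack the matrices $X_{k,j}$ into a matrix $X(z_j)$, and set $\mathbf S:=\operatorname{diag}(S_{i_k})_k$. Then (2.1) reads $F(z_j)=X(z_l)^{\rm T}\mathbf S(z_j)X(z_j)$. In particular $|X(z')|^2\le c|F(z')|$. The difference $\Delta:=X(z)-X(z')$ satisfies
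$$\Delta^{\rm T}\mathbf S(z)X(z)=\Delta^{\rm T}\mathbf S(z')X(z')=0. \tag{2.2}$$
Hence $\Delta^{\rm T}\mathbf S(z)\Delta=\Delta^{\rm T}(\mathbf S(z')-\mathbf S(z))X(z')$, which gives
$$|\Delta|\le c\,|X(z')|\max_i|S_i(z)-S_i(z')|.$$
We conclude with the identity
$$F(z)-F(z')=X(z')^{\rm T}\big[(\mathbf S(z)-\mathbf S(z'))X(z')+\mathbf S(z)\Delta\big]. \tag{2.3}$$

(c) Let $G$ be an injective matrix whose range is the sum of the ranges of the matrices $X(z_l)-X(z_1)$. Set $V(\lambda,\eta):=X(z_1)\lambda+G\eta$ and $A:=V^{\rm T}\mathbf SV$, which is a pencil. Given $j$ and $\lambda$, there is $\xi=(\lambda,\eta)$ with $V\xi=X(z_j)\lambda$. By (2.1), $A(z_j)\xi=(F(z_j)\lambda,0)$. ∎

By (b) and Ascoli's theorem, it suffices to approximate a law on finite subsets of $Z$. A diagonal argument over a countable dense subset then yields locally uniform convergence.

The second lemma computes an effective matrix from approximate solutions. Let $a$ be a bilinear form on a space $\mathscr H$, such that $\|v\|:=a(v,v)^{1/2}$ is a Hilbert norm and $|a(u,v)|\le\Theta\|u\|\|v\|$. Let $v\mapsto\bar v$ be a continuous linear map from $\mathscr H$ onto $\mathbb R^3$, which we call the mean field. By the Lax-Milgram theorem, there are a unique matrix $F_a$ and unique elements $u^\lambda$ of mean field $\lambda$ such that
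$$a(u^\lambda,v)=F_a\lambda\cdot\bar v\qquad\text{for all }v\in\mathscr H.$$

**Lemma 2.2.** *Let $G$ be a matrix. Assume that for each $\lambda\in\{e_1,e_2,e_3\}$ there is $\tilde u^\lambda$ of mean field $\lambda$ such that*
$$|a(\tilde u^\lambda,v)-G\lambda\cdot\bar v|\le\varepsilon\|v\|\qquad\text{for all }v\in\mathscr H.$$
*Then the entries of $F_a-G$ are bounded by $(1+\Theta)\,\varepsilon\,(\varepsilon+|G|^{1/2})$.*

**Proof.** The choice $v=\tilde u^\lambda-u^\lambda$ gives $\|\tilde u^\lambda-u^\lambda\|\le\varepsilon$. The choice $v=\tilde u^\lambda$ gives $\|\tilde u^\lambda\|\le\varepsilon+|G|^{1/2}$. Finally,
$$|(F_a-G)\lambda\cdot\mu|\le|a(u^\lambda-\tilde u^\lambda,\tilde u^\mu)|+\varepsilon\|\tilde u^\mu\|.\qquad∎$$

In our applications, potentials are taken modulo constants. Moreover $\Theta$ depends only on the ratio of the norm of each phase to its coercivity constant, so it is unchanged when phases are multiplied by positive numbers.

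The third lemma describes the basic component. Let $Q:=(0,1)^3$, and divide each face of $Q$ into $n^2$ squares of side $1/n$. The *electrodes* are the concentric closed squares of side $1/(2n)$. We label them by their centres $p\in\frac1{2n}\mathbb Z^3$. Let $\mathscr P_i$ be the set of centres on the face $\{x_i=0\}$.

**Lemma 2.3.** *There is a Lipschitz map $\Phi_n:\overline Q\to\mathbb R^3$, equal to $p$ on each electrode $p$, such that $\|\nabla\Phi_n-I_3\|_{L^2(Q)}\le cn^{-1/2}$. Moreover, if $v\in H^1(Q)$ equals a constant $v_p$ on each electrode $p$, then*
$$\Big|\int_Q\partial_iv\,dx-\frac1{n^2}\sum_{p\in\mathscr P_i}(v_{p+e_i}-v_p)\Big|\le cn^{-1/2}\|\nabla v\|_{L^2(Q)}. \tag{2.4}$$

**Proof.** Let $\phi_p$ equal $1$ on the electrode $p$ and vanish at distance $1/(8n)$ from it, with $|\nabla\phi_p|\le cn$. These functions have disjoint supports. The map $\Phi_n(x):=x+\sum_p\phi_p(x)(p-x)$ has a bounded gradient, which equals $I_3$ outside a set of measure $c/n$.

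Next, let $Q_p\subset Q$ be the cube of side $1/n$ having a face centred at $p$. By the rescaled trace and Poincaré inequalities, the mean of $v$ over this face differs from $v_p$ by at most $cn^{1/2}\|\nabla v\|_{L^2(Q_p)}$. Now $\int_Q\partial_iv$ is the difference of the integrals of $v$ over two opposite faces of $Q$. Summing over the $2n^2$ squares of these faces and using the Cauchy-Schwarz inequality, we get (2.4). ∎

**Proposition 2.1.** *Let $F$ be a Schur law of $S_1,\dots,S_m$, let $Z_0\subset Z$ be finite, and let $\varepsilon>0$.*

*(a) There is a composite with phases $S_1,\dots,S_m$, $\delta S_1$ and $\kappa S_1$, such that $|\sigma_*-F|\le\varepsilon$ on $Z_0$.*

*(b) For any coercive law $D$, there is a composite with phases $D$, $D+\rho^{-1}S_1,\dots,D+\rho^{-1}S_m$ and $D+\kappa S_1$, such that $|\sigma_*-D-F|\le\varepsilon$ on $Z_0$.*

*In both cases $\delta,\kappa,\rho$ are positive numbers, and the phases occupy open sets with negligible boundaries.*

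**Proof.** None of the geometric choices below depends on $z\in Z_0$ or on $\lambda\in\{e_1,e_2,e_3\}$, and we omit the variable $z$. Let $A$ be the pencil (1.4) defining $F$, and set $d:=3+N$. Adding an uncoupled internal variable, we may assume that $N\ge1$. By continuity, we may also assume that the matrices $qV_k$ have integer entries for some integer $q\ge1$.

*First step: a network in dimension $d$.* Fix two large integers $n$ and $L$, and set $r:=2nq$. The set of *nodes* is the slab
$$\Lambda:=\mathbb Z^3\times\{1,\dots,L\}^N\subset\mathbb Z^d.$$
Let $\Lambda_0:=\{0\}\times\{1,\dots,L\}^N$. Let $\Lambda_1$ be the set of $y\in\Lambda_0$ such that $y+rV_k^{\rm T}\overline Q\subset\mathbb R^3\times[1,L]^N$ for all $k$. In this step and the next, $c_n$ denotes a constant which may depend on $n$ but not on $L$, while $c$ depends on neither. We have $\#(\Lambda_0\setminus\Lambda_1)\le c_nL^{N-1}$.

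A *block* $b$ is a copy of $Q$ with a phase $S^b$, a weight $w_b>0$, and a node assigned to each of its electrodes. We use two kinds of blocks.

- For each $y\in\Lambda_1$ and each $k$, the *main block* $(y,k)$ has phase $S_{i_k}$ and weight $w:=r^{-2}L^{-N}$. Its electrode $p$ is assigned to the node $y+rV_k^{\rm T}p$, which belongs to $\Lambda$.
- For each $l\le d$ and each $y\in\mathscr I_l:=\{y\in\Lambda_0:\ y+e_l\in\Lambda\}$, an *auxiliary block* has phase $S_1$ and weight $L^{-N-1/2}$. One of its electrodes, $p_0$, is assigned to $y+e_l$, and all the others to $y$.

The sum of the weights is at most $cr^{-2}+dL^{-1/2}$, so we may assume that it is less than $1/4$.

A *network potential* $v$ of mean field $\bar v\in\mathbb R^3$ consists of a function $U:\Lambda\to\mathbb R$ and of functions $v_b\in H^1(Q)$. We require that
$$U\big(y+(\tau,0)\big)=U(y)+\bar v\cdot\tau\qquad\text{for all } \tau\in\mathbb Z^3,$$
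and that $v_b$ equal, on each electrode, the value of $U$ at the assigned node. Set
$$a_{\rm net}(u,v):=\sum_bw_b\int_QS^b\nabla u_b\cdot\nabla v_b\,dx.$$
The differences $\nabla_lU(y):=U(y+e_l)-U(y)$ are $\mathbb Z^3$-periodic, and $\nabla_lU=\bar v_l$ for $l\le3$. By the trace and Poincaré inequalities in the auxiliary blocks,
$$|\nabla U|^2:=\sum_{l\le d}\sum_{y\in\mathscr I_l}|\nabla_lU(y)|^2\le c_nL^{N+1/2}\|v\|^2. \tag{2.5}$$
So Lemma 2.2 applies to $a_{\rm net}$. We denote its effective matrix by $F_{\rm net}$.

*Second step: $F_{\rm net}$ is close to $F$.* Let $\xi=(\lambda,\eta)$ be given by (1.5), and set $j_k:=S_{i_k}V_k\xi$. Then
$$\sum_kV_k^{\rm T}j_k=(F\lambda,0). \tag{2.6}$$
We define a network potential $\tilde u$ of mean field $\lambda$, with the value $\xi\cdot y$ at each node $y$. It equals $\xi\cdot y+rV_k\xi\cdot\Phi_n$ in the main block $(y,k)$, and $\xi\cdot y+\xi_l\phi_{p_0}$ in the auxiliary block attached to $y$ and $l$.

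Let $v$ be any network potential, with node values $U$. The total weight of the auxiliary blocks is at most $dL^{-1/2}$, so they contribute at most $c_nL^{-1/4}\|v\|$ to $a_{\rm net}(\tilde u,v)$.

In the main blocks we apply both parts of Lemma 2.3. Since $wr^2L^N=1$, the sum of the errors is at most
$$cn^{-1/2}\,wr\sum_{y,k}\|\nabla v_{y,k}\|_{L^2(Q)}\le cn^{-1/2}\|v\|.$$
The remaining term is
$$\mathscr M:=wr\sum_k\sum_{i=1}^3(j_k)_i\,\frac1{n^2}\sum_{p\in\mathscr P_i}\ \sum_{y\in\Lambda_1}\Big[U\big(y+rV_k^{\rm T}(p+e_i)\big)-U\big(y+rV_k^{\rm T}p\big)\Big].$$

Fix $k,i,p$. Join $rV_k^{\rm T}p$ to $rV_k^{\rm T}(p+e_i)$ by a lattice path which is monotone in each coordinate. Its translates by $y\in\Lambda_1$ stay in $\Lambda$, and it makes $r(V_k)_{il}$ signed steps in the direction $e_l$. Each such step contributes to the bracket a term $\pm\nabla_lU(y+o)$, where the offset $o$ does not depend on $y$.

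Modulo $\mathbb Z^3$, the set $\Lambda_1+o$ is a subset of $\mathscr I_l$ which omits at most $c_nL^{N-1}$ points. Therefore, setting $g_l:=\sum_{y\in\mathscr I_l}\nabla_lU(y)$, we have
$$\Big|\sum_{y\in\Lambda_1}\nabla_lU(y+o)-g_l\Big|\le c_nL^{(N-1)/2}|\nabla U|.$$
Using (2.5), we obtain
$$\Big|\mathscr M-L^{-N}\sum_{l\le d}\Big(\sum_kV_k^{\rm T}j_k\Big)_lg_l\Big|\le c_nL^{-(N+1)/2}|\nabla U|\le c_nL^{-1/4}\|v\|.$$
By (2.6), the terms with $l>3$ vanish. For $l\le3$ we have $g_l=L^N\bar v_l$. Altogether,
$$|a_{\rm net}(\tilde u,v)-F\lambda\cdot\bar v|\le\big(cn^{-1/2}+c_nL^{-1/4}\big)\|v\|.$$
By Lemma 2.2, choosing first $n$ and then $L$ large gives $|F_{\rm net}-F|\le\varepsilon/3$. The network is fixed from now on, and constants may depend on it.

*Third step: wiring in $\mathbb R^3$.* Let $0<\rho\le1$. We represent the block $b$ by a cube $Q_b:=x_b+\rho w_bQ$. Since the sum of the weights is less than $1/4$, we can choose the points $x_b$ so that the larger cubes $x_b+\rho w_b[-1,2]^3$ are disjoint and contained in $Y$.

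On each electrode $p$ of $Q_b$ we place a *pad* $P_{b,p}$. This is the closed box exterior to $Q_b$ which has the electrode as its base and has height $\rho w_b/(8n)$. The pads are disjoint. We repeat the cubes and the pads periodically.

For $y\in\Lambda_0$, consider the pads $P_{b,p}-\tau$ such that the electrode $p$ of $b$ is assigned to the node $y+(\tau,0)$. We join their interiors by a connected finite union of segments $\gamma_y$, which avoids all the closed cubes and all the other pads. This is possible because the complement of the cubes and pads is connected.

In dimension three, two segments in general position do not meet. After a small perturbation of the vertices, the sets $\gamma_y+\tau$, for $y\in\Lambda_0$ and $\tau\in\mathbb Z^3$, are thus pairwise disjoint.

For small $s>0$, let $W_y$ be the union of the open $s$-neighbourhood of $\gamma_y$ and of the interiors of the pads that it joins. The sets $W_y+\tau$ are connected, pairwise disjoint, and disjoint from the cubes. We denote their union by $W$. The composite is defined as follows.

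| | in $Q_b$ | in $W$ | elsewhere |
|---|---|---|---|
| case (a), with $\rho=1$ | $S^b$ | $\kappa S_1$ | $\delta S_1$ |
| case (b) | $D+\rho^{-1}S^b$ | $D+\kappa S_1$ | $D$ |

Let $\mathscr H$ be the space of $v\in H^1_{\rm loc}(\mathbb R^3)$ such that $\nabla v=0$ in $W$ and $v-\bar v\cdot x$ is periodic for some $\bar v\in\mathbb R^3$. Set
$$a(u,v):=\int_{Y\setminus W}\sigma\nabla u\cdot\nabla v\,dx.$$
Each $v\in\mathscr H$ defines a network potential with the same mean field. Its value at the node $y+(\tau,0)$ is the value of $v$ on $W_y+\tau$, and $v_b$ is the rescaled restriction of $v$ to $Q_b$. Since $Q_b$ has side $\rho w_b$,
$$\sum_b\int_{Q_b}\rho^{-1}S^b\nabla u\cdot\nabla v\,dx=a_{\rm net}(u,v). \tag{2.7}$$

*Fourth step: extension of the network solution.* Let $(U,(u_b))$ be the exact network solution of mean field $\lambda$. We construct $\tilde u\in\mathscr H$ which induces this solution and satisfies
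$$\limsup_{s\to0}\ \|\nabla\tilde u-\lambda\|^2_{L^2(Y)}\le c\rho. \tag{2.8}$$

Each $u_b$ is bounded, by the weak maximum principle. Extend it by constants to the pads of the reference cube $Q$. The union of $Q$ and its pads is a Lipschitz polyhedron, so $u_b$ extends further to a bounded function $\hat u_b\in H^1(\mathbb R^3)$ supported in $(-1,2)^3$. Let $\theta\in C_c^\infty((-1,2)^3)$ equal $1$ on this polyhedron. Define, in $Y$,
$$u_0(x):=\lambda\cdot x+\sum_b\Big[\hat u_b\Big(\frac{x-x_b}{\rho w_b}\Big)-\theta\Big(\frac{x-x_b}{\rho w_b}\Big)\,\lambda\cdot x\Big],$$
and extend $u_0-\lambda\cdot x$ periodically. The function $u_0$ is locally bounded and takes the required values on the cubes and the pads. By scaling, $\|\nabla u_0-\lambda\|^2_{L^2(Y)}\le c\rho$.

Let $\zeta_y$ be the logarithmic cut-off which equals $1$ within distance $s$ of $\gamma_y$ and vanishes beyond distance $\sqrt s$. It satisfies $\|\nabla\zeta_y\|^2_{L^2}\le c(\gamma_y)/|\ln s|$. Set
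$$\tilde u(x):=u_0(x)+\sum_{y\in\Lambda_0}\sum_{\tau\in\mathbb Z^3}\zeta_y(x-\tau)\,\big(U(y)+\lambda\cdot\tau-u_0(x)\big).$$
For small $s$ the cut-offs have disjoint supports, and the correction vanishes on the cubes and the pads. Hence $\tilde u\in\mathscr H$, and $\tilde u$ induces the network solution. The correction tends to zero in $H^1(Y)$ as $s\to0$, which proves (2.8).

*Fifth step: conclusion.* By (2.7), we have for every $v\in\mathscr H$, in case (a),
$$a(\tilde u,v)-F_{\rm net}\lambda\cdot\bar v=\delta\int_{Y\setminus(W\cup\bigcup_bQ_b)}S_1\nabla\tilde u\cdot\nabla v\,dx.$$
For a fixed small $s$, this is bounded by $c\,\delta^{1/2}\|v\|$. In case (b), since $\langle\nabla v\rangle=\bar v$,
$$a(\tilde u,v)-(F_{\rm net}+D)\lambda\cdot\bar v=\int_YD(\nabla\tilde u-\lambda)\cdot\nabla v\,dx,$$
which is bounded by $c\,\|\nabla\tilde u-\lambda\|_{L^2(Y)}\|v\|$.

We take $\delta$ small in case (a). In case (b) we take first $\rho$ and then $s$ small. By Lemma 2.2, $F_a$ is then within $\varepsilon/3$ of $F_{\rm net}$ in case (a), and of $F_{\rm net}+D$ in case (b).

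It remains to let $\kappa\to\infty$. The solution $u_\kappa$ of the cell problem satisfies
$$\int_{Y\setminus W}\sigma\nabla u_\kappa\cdot\nabla v\,dx=\sigma_*\lambda\cdot\bar v\qquad\text{for all }v\in\mathscr H. \tag{2.9}$$
We also have $\sigma_*\lambda\cdot\lambda=\langle\sigma\nabla u_\kappa\cdot\nabla u_\kappa\rangle$. Taking $v=\tilde u$ in (2.9) therefore gives
$$\|\nabla u_\kappa\|^2_{L^2(Y\setminus W)}+\kappa\|\nabla u_\kappa\|^2_{L^2(Y\cap W)}\le c.$$
So every weak limit point of $u_\kappa$, modulo constants, lies in $\mathscr H$ and has mean field $\lambda$. Passing to the limit in (2.9) shows that $\sigma_*\to F_a$. ∎

**Proof of Theorem 2.1.** The implication (2)$\Rightarrow$(1) is clear. Lemma 2.1(a) gives (1)$\Rightarrow$(4). Lemma 2.1(c) gives (4)$\Rightarrow$(3), and Proposition 2.1(a) gives (3)$\Rightarrow$(2), in both cases on finite subsets of $Z$. Lemma 2.1(b) makes these two approximations locally uniform. ∎

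**Proof of Corollary 2.1.** A pencil of laws of the form (1.1) reads $A_0+\sum_ih_iA_i$, where $A_0$ is symmetric nonnegative and the $A_i$ are antisymmetric. After a small perturbation, $A_0$ is positive definite.

Conversely, every such matrix function is a limit of pencils. Indeed, $A_0$ is a sum of terms $V^{\rm T}V$ with $V$ of rank one, and for these $V^{\rm T}\mathscr E(h)V=0$. If $V$ has rows $f,g,0$, then
$$V^{\rm T}\big(\varepsilon I_3+\mathscr E(h)\big)V\ \xrightarrow[\varepsilon\to0]{}\ h_3\,(g\otimes f-f\otimes g).$$
Sums of such terms give any $h_3A_3$, and the same argument applies to $h_1A_1$ and $h_2A_2$.

Finally, a change of internal variables $\eta\mapsto G\lambda+G'\eta$ preserves the Schur complement and reduces $A_0$ to $\operatorname{diag}(A,I_N)$. The Schur complement is then (1.2). We conclude by Theorem 2.1. ∎

## 3 The two-phase case

We now take the two phases of [10],
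$$\sigma_1(h)=\alpha_1I_3+\beta_1\mathscr E(h),\qquad\sigma_{2,n}(h)=\alpha_{2,n}I_3+\beta_{2,n}\mathscr E(h),$$
where $\alpha_1>0$, $\alpha_{2,n}\to\infty$ and $\beta_{2,n}/\alpha_{2,n}\to\gamma\in\mathbb R$. The geometry is arbitrary and may depend on $n$. We write $S_\gamma(h):=I_3+\gamma\mathscr E(h)$.

Let $\mathfrak M$ be the set of finite measures $M$ on $[-1,1]$ whose values are positive semidefinite Hermitian $3\times3$ matrices, and which satisfy $M(-\omega)=\overline{M(\omega)}$ for every Borel set $\omega$.

**Theorem 3.1.** *Let $\nu$ be a unit vector. A function $F:\mathbb R\to\mathbb R^{3\times3}$ is the pointwise limit of the effective laws $t\mapsto(\sigma_n)_*(t\nu)$ of a sequence of composites with phases $\sigma_1$ and $\sigma_{2,n}$ if and only if*
$$F(t)=\sigma_1(t\nu)+\int_{[-1,1]}\frac{1+\gamma^2t^2}{1+i\gamma ts}\,dM(s)\qquad\text{for some }M\in\mathfrak M. \tag{3.1}$$
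*The volume fraction of the second phase can be chosen to tend to zero.*

**Remark 3.1.** The periodic limit laws of [8, 10] are limits of effective laws in this sense, so they have the form (3.1). For instance, circular fibres correspond to $\gamma=\beta_2/\alpha_2$ and
$$M=\tfrac{\alpha_2}2\,(\delta_{\nu_3}+\delta_{-\nu_3})\,e_3\otimes e_3.$$
In the columnar case the transversal antisymmetric part always equals $\beta_1h_3J$, whereas a general geometry has no such rigidity. As necessary conditions, representations like (3.1) belong to the analytic method [1, 13, 18]. What is new is that every measure in $\mathfrak M$ occurs.

If the amplitude of the reinforcement may vary in space, we can treat all the directions of the field at once.

**Proposition 3.1.** *Let $Z=\mathbb R^3$ or $Z=\mathbb R\nu$. The closure of the set of effective laws of the composites $\sigma_1(h)+a(x)S_\gamma(h)$, with $a\ge0$, is $\sigma_1+\mathscr B(S_\gamma)$.*

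**Proof.** Every element of $\sigma_1+\mathscr B(S_\gamma)$ is attained, by Proposition 2.1(b) and Lemma 2.1(b).

Conversely, write $E(h)=I_3+G(h)$. The columns of $G(h)$ are gradients of periodic functions, and $\langle\nabla v\times\nabla v'\rangle=0$ for any two such functions. Hence (1.3) becomes
$$\sigma_*(h)-\sigma_1(h)=\alpha_1\big\langle G(h')^{\rm T}G(h)\big\rangle+\big\langle a\,E(h')^{\rm T}S_\gamma(h)E(h)\big\rangle.$$
Since $I_3=\sum_k(e_1\otimes e_k)^{\rm T}S_\gamma(h)(e_1\otimes e_k)$, both terms give arrays in the cone $\mathscr C$ of $S_\gamma$. So $\sigma_*-\sigma_1$ satisfies assertion (4) of Theorem 2.1. ∎

With only two phases, the cubes and the wires must be made of the same material. We achieve this with thin plates. For a coercive law $S$ and a unit vector $\nu$, define the *plate law*
$$S^\nu:=S-\frac{S\nu\otimes S^{\rm T}\nu}{S\nu\cdot\nu}.$$
If $\lambda'=\lambda+s\nu$ is determined by $S\lambda'\cdot\nu=0$, then $S^\nu\lambda=S\lambda'$. Thus $S^\nu\lambda\cdot\lambda=S\lambda'\cdot\lambda'\ge c|\lambda\times\nu|^2$.

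**Lemma 3.1.** *Let $D,S_1,\dots,S_m$ be coercive laws, let $K_n\to\infty$, and let $S_{i,n}\to S_i$ be coercive laws. Let $F$ be a limit of Schur complements of finite sums $\sum_kV_k^{\rm T}S_{i_k}^{\nu_k}V_k$ having a coercive lower diagonal block. Then $D+F$ is the limit of the effective laws of composites with phases $D$ and $K_nS_{i,n}$, in which the volume fraction of the phases $K_nS_{i,n}$ tends to zero.*

**Proof.** By Lemma 2.1(b) and a diagonal argument, it suffices to treat one Schur complement on a finite set $Z_0$. We must approximate it within a given error for all large $n$.

Adding $\varepsilon\sum_jS_1^{e_j}$ to each $S_{i_k}^{\nu_k}$, we may assume that $F$ is a Schur law of coercive sums of plate laws. Proposition 2.1(b) then approximates $D+F$ by one fixed composite. Each of its phases has the form $D+\sum_jc_jS_{i_j}^{\nu_j}$, with $c_j\ge0$.

Consider a laminate of normal $\nu$ made of $K_nS_{i,n}$, in proportion $\theta_n=c_0/K_n$, and of a matrix $D_n$ which converges to a coercive limit $D'$. The fields in the two layers are $\lambda+(1-\theta_n)s_n\nu$ and $\lambda-\theta_ns_n\nu$, where
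$$K_nS_{i,n}\big(\lambda+(1-\theta_n)s_n\nu\big)\cdot\nu=D_n(\lambda-\theta_ns_n\nu)\cdot\nu.$$
Hence $s_n\to-S_i\lambda\cdot\nu/(S_i\nu\cdot\nu)$, and the mean current tends to $(D'+c_0S_i^\nu)\lambda$.

By iteration, each phase of the fixed composite is the limit, as $n\to\infty$, of laminates of finite rank of $D$ and of the $K_nS_{i,n}$. These laminates do not depend on $z$, and the stiff phases fill a fraction $O(1/K_n)$ of them. Substituting them for the phases changes the effective law on $Z_0$ by $o(1)$.

For fixed $n$, the resulting medium is, by locality, an H-limit of mixtures of $D$ and of the $K_nS_{i,n}$. The effective laws of these mixtures converge to its effective law. ∎

**Lemma 3.2.** *For $Z=\mathbb R\nu$, the set $\mathscr B(S_\gamma)$ consists of the integrals in (3.1).*

**Proof.** Set $\tau:=\gamma t$. In a suitable orthonormal basis, $S_\gamma=\operatorname{diag}(I_2+\tau J,1)$, and $1=e_1^{\rm T}(I_2+\tau J)e_1$. So the pencils of $S_\gamma$ are exactly the matrices $V^{\rm T}(I+\tau\mathbf J)V$, where
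$$\mathbf J=\operatorname{diag}(J,\dots,J),\qquad V(\lambda,\eta)=X\lambda+G\eta,\qquad G\text{ injective}.$$
Let $\Pi$ be the orthogonal projection onto $\ker G^{\rm T}$. By (1.5), the vector $j:=(I+\tau\mathbf J)V\xi$ satisfies $\Pi j=j$, and the Schur law is given by $F\lambda=X^{\rm T}j$. Since $(I-\tau\mathbf J)j=(1+\tau^2)V\xi$, we get
$$F=(1+\tau^2)\,X^{\rm T}\Pi\,(I-\tau\Pi\mathbf J\Pi)^{-1}\,\Pi X. \tag{3.2}$$
The matrix $i\Pi\mathbf J\Pi$ is a purely imaginary Hermitian contraction. Its spectral decomposition turns (3.2) into an integral as in (3.1), with $M\in\mathfrak M$ of total mass $F(0)$. By weak-$*$ compactness, limits of such functions have the same form.

Conversely, let $s\in[0,1]$. In $\mathbb R^4$, let $\Pi$ be the projection onto the plane spanned by $e_1$ and $se_2+\sqrt{1-s^2}\,e_3$. On this plane, $\Pi\mathbf J\Pi=sJ$. As $X$ varies, (3.2) yields all the measures
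$$(\zeta\otimes\bar\zeta)\,\delta_s+(\bar\zeta\otimes\zeta)\,\delta_{-s},\qquad\zeta\in\mathbb C^3.$$
Finite sums of these are weak-$*$ dense in $\mathfrak M$, and $\mathscr B(S_\gamma)$ is a closed convex cone. ∎

**Proof of Theorem 3.1.** For large $n$ we have
$$\sigma_{2,n}=\sigma_1+(\alpha_{2,n}-\alpha_1)S_{\gamma_n},\qquad\gamma_n:=\frac{\beta_{2,n}-\beta_1}{\alpha_{2,n}-\alpha_1}\to\gamma.$$
By Proposition 3.1 and Lemma 3.2, $(\sigma_n)_*$ has the form (3.1) with $\gamma_n$ and some $M_n\in\mathfrak M$. Convergence at $t=0$ bounds the mass of $M_n$. A weak-$*$ limit point gives (3.1).

Conversely, the plate law of $S_\gamma(t\nu)$ with normal $\nu$ is $S_\gamma^\nu=S_\gamma-\nu\otimes\nu$. For a unit vector $e\perp\nu$ we thus have
$$S_\gamma=S_\gamma^\nu+(e\otimes\nu)^{\rm T}S_\gamma^\nu\,(e\otimes\nu).$$
Hence every pencil of $S_\gamma$ is a sum of the type considered in Lemma 3.1. We apply this lemma with $D=\sigma_1$ and $K_n=\alpha_{2,n}$, and conclude by Lemma 3.2. ∎

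**Remark 3.2.** With exactly two phases and all $h\in\mathbb R^3$, Proposition 3.1 and Lemma 3.1 give a necessary condition and a sufficient condition. We do not claim that they coincide.

## 4 The non periodic case

Let $\Omega\subset\mathbb R^3$ be a bounded open set. A *mixture* is a conductivity $a(x)S_{i(x)}(z)$ on $\Omega$, where $a>0$ and $i$ are measurable and take finitely many values. Let $F(x,z)$ be measurable in $x$ and continuous in $z$. Assume that it is bounded and uniformly coercive on $\Omega\times Z'$ for every compact $Z'\subset Z$.

**Theorem 4.1.**

*(a) Let $\sigma_n$ be mixtures. Assume that there are matrix fields $E_n(\cdot,z)\in L^2(\Omega)^{3\times3}$ such that*
$$E_n(z')^{\rm T}\sigma_n(z)E_n(z)\to F(\cdot,z)\quad\text{in }\mathscr D'(\Omega)^{3\times3},\qquad\text{for all }z,z'\in Z. \tag{4.1}$$
*Then $F(x,\cdot)\in\mathscr B(S_1,\dots,S_m)$ for almost every $x$.*

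*(b) Conversely, assume that $F(x,\cdot)\in\mathscr B(S_1,\dots,S_m)$ for almost every $x$. Then there is a sequence of mixtures $\sigma_n$ with the following property. For all $z\in Z$ and $f\in L^2(\Omega)$, the solutions in $H_0^1(\Omega)$ of*
$$-\operatorname{div}\big(\sigma_n(z)\nabla u_n\big)=f,\qquad-\operatorname{div}\big(F(z)\nabla u\big)=f$$
*satisfy $u_n\to u$ in $L^2(\Omega)$ and $\sigma_n(z)\nabla u_n\to F(z)\nabla u$ in $H^{-1}(\Omega)^3$.*

**Remark 4.1.** Assumption (4.1) is the div-curl lemma for the correctors. It holds whenever $\sigma_n(z)$ is uniformly bounded and coercive and H-converges to $F(z)$ for every $z$ [21].

**Proof of Theorem 4.1.** (a) Fix $z_1,\dots,z_p$, and integrate (4.1) against a nonnegative test function $\varphi$. Since $\mathscr C$ is a closed convex cone, it contains the array $\big(\int_\Omega\varphi F(x,z_j)\,dx\big)_{j,l}$. By Lebesgue differentiation, (2.1) holds at almost every $x$. We conclude by using a countable dense subset of $Z$ and continuity.

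(b) Let $\mathscr G_\sigma$ be the operator $f\mapsto(u,\sigma\nabla u)$ from $L^2(\Omega)$ to $L^2(\Omega)\times H^{-1}(\Omega)^3$. By Rellich's theorem, H-convergence implies convergence of $\mathscr G_\sigma$ in operator norm. Let $(Z_n)$ be an exhaustion of $Z$ by compact sets.

Approximate the map $x\mapsto F(x,\cdot)\in C(Z_n)$ in $L^1$ by a step function on a grid of cubes, with values taken in its range and in $\mathscr B(S_1,\dots,S_m)$. By Theorem 2.1, we may replace these values by effective laws of composites. This gives step functions $F_n$ such that, for each $z$, $F_n(\cdot,z)\to F(\cdot,z)$ in $L^1(\Omega)$, with uniform bounds and coercivity for large $n$. Hence $\mathscr G_{F_n(z)}\to\mathscr G_{F(z)}$.

For fixed $n$, fill each cube with the corresponding composite at period $\varepsilon$. As $\varepsilon\to0$, this mixture H-converges to $F_n(z)$ for every $z$. The associated operators converge uniformly for $z\in Z_n$, because they are equicontinuous in $z$. It suffices to choose $\varepsilon=\varepsilon_n$ so that the error on $Z_n$ is at most $1/n$. ∎

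## 5 Two examples

### 5.1 The optimal reversal of the Hall effect

Let $Z=\mathbb R^3$ and $S(h)=I_3+\mathscr E(h)$. All the multiples of $S$ have Hall mobility $\beta/\alpha=1$. Briane and Milton [6] showed that homogenization can change the sign of the Hall effect. We determine by how much.

**Proposition 5.1.** *Every $F\in\mathscr B(S)$ satisfies $F(h)=F(0)+\mathscr E(Rh)+O(|h|^2)$ for some matrix $R$. The pairs $(F(0),R)$ which occur are exactly the finite sums of pairs*
$$\big(V^{\rm T}V,\ (\operatorname{Cof}V)^{\rm T}\big),\qquad V\in\mathbb R^{3\times3}.$$
*In particular, the pair $(\alpha_*I_3,\beta_*I_3)$, with $\alpha_*>0$, occurs if and only if*
$$-\tfrac12\le\beta_*/\alpha_*\le1.$$
*The value $-\frac12$ is approached by two-phase composites made of $S$ and a poor conductor.*

**Proof.** We have $V^{\rm T}\mathscr E(h)V=\mathscr E\big((\operatorname{Cof}V)^{\rm T}h\big)$, as in the cofactor formula of [6]. So the Schur laws with $N=0$ give all the stated pairs.

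For a general Schur law, use (2.2) and (2.3) with $z=h$ and $z'=0$. Since $X(0)^{\rm T}\Delta=0$, we get
$$\Big|F(h)-F(0)-\sum_kX_k(0)^{\rm T}\mathscr E(h)X_k(0)\Big|\le c\,|F(0)|\,|h|^2\qquad\text{for }|h|\le1,$$
with $F(0)=\sum_kX_k(0)^{\rm T}X_k(0)$. The cone of pairs is closed, by the same argument as for $\mathscr C$. The estimate therefore passes to $\mathscr B(S)$, and it shows that $R$ depends continuously on $F$.

The bounds on $\beta_*/\alpha_*$ follow by taking traces, since
$$\operatorname{tr}\operatorname{Cof}V=\tfrac12\big((\operatorname{tr}V)^2-\operatorname{tr}(V^2)\big)\in\big[-\tfrac12|V|^2,\ |V|^2\big].$$
The upper bound is reached for $V=I_3$. The matrices
$$V_1=\operatorname{diag}(0,1,-1),\qquad V_2=\operatorname{diag}(-1,0,1),\qquad V_3=\operatorname{diag}(1,-1,0)$$
give $\sum_kV_k^{\rm T}S(h)V_k=2I_3-\mathscr E(h)$, which reaches the lower bound. The intermediate values follow by convexity.

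Finally, $V_k^{\rm T}S^{e_k}V_k=V_k^{\rm T}SV_k+O(|h|^2)$. The last assertion follows from Lemma 3.1 with $D=\delta I_3$, after dividing the phases by $K_n$ and letting $\delta\to0$. ∎

### 5.2 Mixtures of isotropic phases

Let $Z=(0,\infty)^m$ and $S_i(z)=z_iI_3$. The pencils are the matrices $\sum_iz_iA_i$, where the $A_i$ are arbitrary symmetric nonnegative matrices and the lower diagonal block is coercive. Their Schur complements are Bessmertnyĭ's functions [2, 14]. Up to a scale factor, no highly conducting phase is needed to realize them.

**Proposition 5.2.** *A law $F$ is a limit of Bessmertnyĭ functions if and only if $F=\lim K_n(\sigma_n)_*$ for some $K_n\to\infty$ and some composites $\sigma_n$ made of $z_1I_3,\dots,z_mI_3$ and of a poor conductor $\delta_nz_1I_3$, with $K_n\delta_n\to0$.*

**Proof.** Such a limit satisfies assertion (1) of Theorem 2.1, hence assertion (3). Conversely, $S_i=\frac12\sum_jS_i^{e_j}$, so Lemma 3.1 applies to every pencil. We use it with $D=\delta z_1I_3$, divide all the phases by $K_n$, and let $\delta\to0$ along a diagonal sequence. ∎
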